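\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\B{{\mathcal B}}
\def\A{{\mathbb A}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\D{{\mathfrak D}}
\def\sU{{\mathsf U}}
\def\sF{{\mathsf F}}
\def\sG{{\mathsf G}}
\def\sH{{\mathsf H}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Timoshenko-Gurtin-Pipkin systems with passive ends]
{On the stability of Timoshenko-Gurtin-Pipkin systems\\
under arbitrary passive boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

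\begin{document}

\begin{abstract}
For one set of boundary conditions, which allows separation of variables, the beam system
$$
\begin{cases}
\rho_1 \varphi_{tt} -\kappa(\varphi_x +\psi)_x = 0\\
\rho_2 \psi_{tt} -b\psi_{xx} +\kappa(\varphi_x +\psi) +\delta\theta_x= 0\\
\rho_3 \theta_t  - \frac{1}{\beta}\int_0^\infty g(s)\theta_{xx}(t-s)\,\d s + \delta\psi_{tx}=0
\end{cases}
$$
is known to be exponentially stable exactly when a certain number $\chi_g$ vanishes.
We characterize exponential stability for all linear passive boundary conditions, static or with
finitely many internal variables, and for all bounded convex kernels of unit mass.
The condition $\chi_g=0$ is needed if and only if the ends of the beam can trap a shear wave.
Clamped ends can, whereas a hinge with a rigid offset cannot.
In the trapping case we also find the exact growth of the resolvent and the optimal decay rates,
provided that $g''$ is not zero almost everywhere.
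The method applies to the Cattaneo and Fourier laws as well.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let a thermoelastic Timoshenko beam occupy the interval ${\mathfrak I}=[0,\ell]$.
Its transverse displacement $\varphi$, rotation angle $\psi$, relative temperature $\theta$
and heat flux $q$ obey
\begin{equation}
\label{TIMO}
\begin{cases}
\rho_1 \varphi_{tt} -\kappa(\varphi_x +\psi)_x = 0,\\
\rho_2 \psi_{tt} -b\psi_{xx} +\kappa(\varphi_x +\psi) +\delta\theta_x= 0,\\
\rho_3 \theta_t + q_x +\delta\psi_{tx}=0.
\end{cases}
\end{equation}
We close the system with the Gurtin-Pipkin law \cite{GP}
\begin{equation}
\label{GPlaw}
\beta q(t) + \int_{0}^\infty g(s)\theta_x(t-s)\,\d s =0.
\end{equation}
All the constants are positive, and $g$ is a bounded convex kernel of unit mass. That is,
$$
g(s)=\int_s^\infty\mu(r)\,\d r,\qquad \int_0^\infty g(s)\,\d s=1,
$$
where $\mu\geq0$ is nonincreasing and summable on $\R^+$. The function $\mu$ may have jumps and flat zones,
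and $\mu(0)=\lim_{s\to0}\mu(s)$ may be infinite.

\subsection{The stability number}
For $\tau\in\C$, set
$$
\chi=\frac{\rho_1}{\kappa}-\frac{\rho_2}{b},\qquad
\chi_\tau=\bigg[\frac{\rho_1}{\rho_3\kappa}-\tau\bigg]\chi-\tau\frac{\rho_1\delta^2}{\rho_3\kappa b},
$$
and let $\chi_g$ be the value of $\chi_\tau$ at $\tau=\beta/g(0)$.
Dell'Oro and Pata \cite{DP} studied \eqref{TIMO}-\eqref{GPlaw} under the boundary conditions
\begin{equation}
\label{DND}
\varphi=\psi_x=\theta=0\quad\text{at } x=0,\ell,
\end{equation}
for $\mu$ bounded, absolutely continuous and such that $\mu'+k\mu\leq0$ for some $k>0$.
They proved that the solution semigroup is exponentially stable if and only if $\chi_g=0$.
In the same setting, Dell'Oro \cite{D} showed that $t^{-1/2}$ is the optimal decay rate of classical solutions
when $\chi_g\neq0$.

Conditions \eqref{DND} remove the boundary terms from the multiplier identities, and reduce the lower
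bounds to computations with sines and cosines. Both advantages are lost for a clamped beam or
a cantilever. We ask what becomes of the criterion $\chi_g=0$ when the ends are supported in an arbitrary way.

\subsection{Passive boundary conditions}
We work with the velocities, the shear force and the bending moment,
$$
v=\varphi_t,\qquad w=\psi_t,\qquad Q=\kappa(\varphi_x+\psi),\qquad M=b\psi_x-\delta\theta,
$$
and we group the (complex-valued) unknowns as
$$
Y=(X,Z),\qquad X=(v,Q),\qquad Z=(w,M,\theta,q).
$$
The traces $Y(0),Y(\ell)$ are in one-to-one correspondence with the two vectors
$Y^\pm=(\boldsymbol u\pm\boldsymbol p)/\sqrt2$ of $\C^6$, where
\begin{align*}
\boldsymbol u&=\big(v(0),w(0),\theta(0),v(\ell),w(\ell),\theta(\ell)\big),\\
\boldsymbol p&=\big(-Q(0),-M(0),q(0),Q(\ell),M(\ell),-q(\ell)\big).
\end{align*}
Twice the power entering the beam through its ends is
\begin{equation}
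\label{power}
|Y^+|^2-|Y^-|^2=2\Re\big[Q\bar v+M\bar w-q\bar\theta\,\big]_0^\ell.
\end{equation}
We consider the boundary conditions
\begin{equation}
\label{BC}
Y^+=\sU Y^-+\sH\xi,\qquad \xi_t=\sF\xi+\sG Y^-.
\end{equation}
Here $\xi(t)\in\C^N$, with $N\geq0$, describes the devices attached to the beam, and $\sU,\sH,\sF,\sG$ are constant matrices.
Our only assumption is \emph{passivity}: for all $\xi\in\C^N$ and $y\in\C^6$,
$$
\B(\xi,y):=|y|^2-|\sU y+\sH\xi|^2-2\Re\,(\sF\xi+\sG y)\cdot\bar\xi\geq0.
$$
This description is customary for port-Hamiltonian systems (cf.\ \cite{JZ}).
Any six independent linear homogeneous relations among the traces that force \eqref{power} to be nonpositive
have the form \eqref{BC}, with $N=0$ and $\sU$ a contraction. They may couple the two ends.
Springs and end masses correspond to $N>0$.

\begin{definition}
A \emph{free shear wave} of frequency $\omega\in\R$ is a solution $X=(v,Q)$ to
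$$
Q_x=\i\omega\rho_1 v,\qquad \kappa v_x=\i\omega Q.
$$
The conditions \eqref{BC} are \emph{trapping} if there is a nonzero free shear wave $X$
such that $Y=(X,0)$ satisfies $Y^+=\sU Y^-$. Otherwise they are \emph{nontrapping}.
\end{definition}

\subsection{The results}
In the history framework of Dafermos \cite{DAF}, the problem generates a contraction semigroup
$S(t)=\e^{t\A}$ on the space $\K$ of states of finite energy. Some states, such as rigid motions or
static stresses, may be undamped. We call $\NN$ the closed span of the eigenvectors of $\A$ with
eigenvalues in $\i\R$, and we study $S(t)$ on the invariant space
$$\H=\NN^\perp.$$
For \eqref{DND}, this amounts to the zero-mean constraints of \cite{DP}.
Two conditions on the kernel will appear:
\begin{gather}
\label{DEC}
\mu(t+s)\leq K\e^{-kt}\mu(s)\quad\text{for some $K,k>0$, all $t\geq0$ and a.e.\ $s>0$,}\\
\label{AC}
\mu'\neq0\quad\text{on a set of positive measure.}
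\end{gather}
Note that \eqref{AC} holds for every locally absolutely continuous $\mu$.

\begin{theorem}
\label{MAIN}
Assume \eqref{AC}, and let the boundary conditions be passive. Then $\dim\NN<\infty$.
Moreover, $S(t)$ is exponentially stable on $\H$ if and only if \eqref{DEC} holds together with
at least one of the following:
\begin{itemize}
\item[(a)] the boundary conditions are nontrapping;
\item[(b)] $\chi_g=0$ and $\mu(0)<\infty$.
\end{itemize}
\end{theorem}

Assumption \eqref{AC} is removed in Theorem~\ref{FLAT} below, where a nonresonance condition is added to the criterion.
To describe the decay when (a) and (b) fail, let $\hat\mu(\lambda)=\int_0^\infty\mu(s)\e^{-\i\lambda s}\,\d s$ and
$$
m(\lambda)=\i\lambda\hat\mu(\lambda),\qquad \Delta=\Re m,\qquad
\Lambda(\lambda)=1+|\chi_g\lambda|+|m(\lambda)|,\qquad \Phi=\frac{\Lambda^2}{\Delta}.
$$
The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

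\begin{theorem}
\label{RATE}
Assume \eqref{DEC}-\eqref{AC}, and let the boundary conditions be passive and trapping. Then
\begin{equation}
\label{growth}
\sup_{|\lambda|\leq r}\|(\i\lambda-\A)^{-1}\|_{L(\H)}\asymp\sup_{1\leq\lambda\leq r}\Phi(\lambda),\qquad r\geq1.
\end{equation}
In particular, if $\chi_g\neq0$ and $\mu(0)<\infty$, then
$$\|S(t)\A^{-1}\|_{L(\H)}\asymp t^{-1/2}\quad\text{as } t\to\infty.$$
If instead $\mu$ is $C^1$ on some interval $(0,s_0)$, with $-\mu'(s)\asymp s^{-1-\alpha}$ there and $0<\alpha<1$, then
$$
\|S(t)\A^{-1}\|_{L(\H)}\asymp
\begin{cases}
t^{-1/(2-\alpha)}&\text{if }\chi_g\neq0,\\
t^{-1/\alpha}&\text{if }\chi_g=0.
\end{cases}
$$
\end{theorem}

\subsection*{Plan of the paper}
Section~\ref{Comp} contains examples and the comparison with the literature.
Sections~\ref{FSN} and~\ref{Semi} set up the semigroup, and Section~\ref{Aux} collects the high-frequency estimates.
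Theorem~\ref{MAIN} is proved in Sections~\ref{Suf} and~\ref{Nec}, and Theorem~\ref{RATE} in Section~\ref{Rates}.
Section~\ref{Flat} deals with the kernels violating \eqref{AC}, and Section~\ref{CF} with the Cattaneo and Fourier laws.

\section{Comparison with Earlier Results}
\label{Comp}

\noindent
In this section we assume \eqref{DEC}-\eqref{AC}. The descriptions of $\NN$ follow from Lemma~\ref{affine} below.

\subsection{The mixed case}
Conditions \eqref{DND} read $v=M=\theta=0$ at both ends, and are trapping.
The space $\NN$ consists of the states with $Q,w$ constant and all other components zero.
Thus $\H$ is defined by $\int Q=\int w=0$, and one recovers $\psi$ of zero mean and $\varphi\in H_0^1$ from $Q,M,\theta$.
Our history variable is the $x$-derivative of the one in \cite{DP}, with no constraint on its mean.
Consequently, $S(t)$ is the orthogonal sum of the semigroup of \cite{DP} and of a translation semigroup,
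acting on the histories independent of $x$, which is exponentially stable by \eqref{DEC}.
Hence Theorems~\ref{MAIN} and~\ref{RATE} contain the results of \cite{DP} and \cite{D} recalled above.

\subsection{Clamped ends and other classical supports}
Suppose that $\sU$ is real and does not couple the two ends. Then trapping occurs if and only if, at each end,
the relation $Y^+=\sU Y^-$ admits one of the two values
$$
Y=(1,0,0,0,0,0),\qquad Y=(0,1,0,0,0,0).
$$
This is sufficient, because a string with fixed or free ends has eigenfrequencies.
To see that it is necessary, note that $\Re Q\bar v$ is constant along a free shear wave. For a trapped wave this constant is zero,
as neither end supplies power. Passivity also shows that the admissible values $(X,0)$ at one end
are the multiples of a single real vector, which must then satisfy $Qv=0$.

Therefore all the $64$ problems obtained by choosing at each end
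$$
v=0\ \text{ or }\ Q=0,\qquad w=0\ \text{ or }\ M=0,\qquad \theta=0\ \text{ or }\ q=0
$$
are trapping. For bounded $\mu$, each of them is exponentially stable if $\chi_g=0$, and decays exactly like $t^{-1/2}$ otherwise.
For the clamped beam $\varphi=\psi=\theta=0$, the space $\NN$ consists of the static stresses $Q=c_1$, $M=c_1x+c_2$,
and orthogonality to $\NN$ means precisely that $Q$ and $M+\delta\theta$ come from a pair $\varphi,\psi\in H_0^1$.
Trapping persists in the presence of rotational dampers or of Newton's cooling law.
It also persists with transverse springs and point masses, which give the same $\sU$ as $Q=0$ and $v=0$, respectively.

Clamped ends were treated in \cite{DJP} for a different Gurtin-Pipkin model, with a second temperature acting on the shear force,
which is always exponentially stable. For \eqref{TIMO} with the Fourier law, de Lima \cite{dL} has recently proved
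that the clamped beam is not exponentially stable if $\chi\neq0$. He adds boundary correctors to the trigonometric ansatz,
and obtains a lower bound of order $|\lambda|^{1/2}$ for the resolvent along a sequence. The optimality of the rate $t^{-1/2}$
for that problem was left open in \cite{CJMR} (see the account in \cite{dL}). We prove it in Theorem~\ref{CATFOU}.

\subsection{A hinge with an offset}
Let the left end be joined to a fixed hinge by a rigid massless arm of length $h>0$, so that
$$
\varphi(0,t)+h\psi(0,t)=0,\qquad M(0,t)=hQ(0,t).
$$
This support dissipates no energy. However, $Z(0)=0$ forces $X(0)=0$, so the problem is nontrapping
whatever the remaining passive conditions are. By Theorem~\ref{MAIN}, it is exponentially stable for
\emph{all} values of the structural constants. The arm converts shear waves into bending waves,
which heat conduction does damp. Mode conversion at the boundary is a familiar mechanism in
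multidimensional thermoelasticity \cite{LZ}, but we are not aware of its use for \eqref{TIMO}.

\subsection{The kernel}
Condition \eqref{DEC} comes from \cite{CP}, where it is shown to be necessary for exponential stability in viscoelasticity.
It was used for Timoshenko beams with mechanical memory in \cite{CDP}.
Theorem~\ref{MAIN} shows that it is the right substitute for the differential inequality of \cite{DP}.
It also shows that the boundedness of $\mu$ assumed there cannot be dropped.

\section{Functional Setting and Notation}
\label{FSN}

\noindent
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2({\mathfrak I})$ and of its powers,
and $\|\cdot\|_\infty$ for the supremum norm. Conditions \eqref{DEC} and \eqref{AC} are assumed only where stated.

\subsection{The memory kernel}
Take $\mu$ right-continuous, and let $\nu$ be the measure on $\R^+$ with $\nu((s,\infty))=\mu(s)$.
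If $h(s)=\int_0^s h'(r)\,\d r$ is scalar or vector valued and $\mu h'$ is summable, Fubini's theorem gives
\begin{equation}
\label{parts}
\int_0^\infty\mu h'\,\d s=\int h\,\d\nu.
\end{equation}
In particular, setting $e_\lambda(s)=1-\e^{-\i\lambda s}$, we have $\int s\,\d\nu=g(0)$ and
$$
m(\lambda)=\int e_\lambda\,\d\nu,\qquad
\Delta(\lambda)=\int(1-\cos\lambda s)\,\d\nu=\frac12\int|e_\lambda|^2\,\d\nu.
$$
We will use three properties of these functions.
\begin{itemize}
\item[(K1)] $m$ is Lipschitz continuous, and $m(\lambda)=o(\lambda)$ by the Riemann-Lebesgue lemma.
\item[(K2)] $m$ is bounded if and only if $\mu(0)<\infty$. Indeed $|m|\leq2\mu(0)$, while Fatou's lemma
yields $\mu(0)\leq\liminf_{r\to\infty}\frac1r\int_0^r\Delta(\lambda)\,\d\lambda$.
\item[(K3)] If \eqref{AC} holds, then $\inf_{|\lambda|\geq1}\Delta(\lambda)>0$. Indeed, choose a compact interval $J\subset\R^+$ with
$\int_J|\mu'|>0$. Then $\Delta(\lambda)\geq\int_J|\mu'|(1-\cos\lambda s)\,\d s$, which is continuous,
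positive for $\lambda\neq0$, and has a positive limit at infinity.
\end{itemize}

\subsection{The memory space}
Let $\M=L^2_\mu(\R^+;L^2)$, and let $T\eta=-\eta'$ be the generator of the right translations on $\M$,
with domain $\D(T)=\{\eta\in\M:\eta'\in\M,\ \eta(0)=0\}$. By \eqref{parts},
$$
-2\Re\langle T\eta,\eta\rangle_\M=\Gamma[\eta]:=\int\|\eta(s)\|^2\,\d\nu.
$$
Since $\|\e^{tT}\|^2$ is the essential supremum of $\mu(t+s)/\mu(s)$ on $\{\mu>0\}$,
condition \eqref{DEC} says that $\e^{tT}$ is exponentially stable. In that case, for all $\lambda\in\R$ and $h\in\M$,
\begin{equation}
\label{zeta}
\zeta=(\i\lambda-T)^{-1}h\quad\text{satisfies}\quad \|\zeta\|_\M^2+\Gamma[\zeta]\leq C\|h\|_\M^2.
\end{equation}

\subsection{Abstract tools}
Let $A$ generate a contraction semigroup on a complex Hilbert space. The following facts are known.
\begin{itemize}
\item[(A1)] For $\lambda\in\R$, the operator $\i\lambda-A$ and its adjoint have the same kernel.
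Hence this kernel reduces the semigroup, and $\i\lambda-A$ is invertible whenever it is bounded below.
\item[(A2)] $\e^{tA}$ is exponentially stable if and only if $\i\lambda-A$ is bounded below uniformly in $\lambda\in\R$ \cite{Pru}.
\item[(A3)] If $\i\R$ lies in the resolvent set and $\|(\i\lambda-A)^{-1}\|=O(|\lambda|^\gamma)$ at infinity, with $\gamma>0$,
then $\|\e^{tA}A^{-1}\|=O(t^{-1/\gamma})$ \cite{BT}.
\end{itemize}

\section{The Contraction Semigroup}
\label{Semi}

\noindent
In terms of the history $\eta^t(s)=\int_0^s\theta_x(t-r)\,\d r$, the law \eqref{GPlaw} becomes
\begin{equation}
\label{flux}
q=-\frac1\beta\int_0^\infty\mu(s)\eta(s)\,\d s,
\end{equation}
and the problem takes the form
\begin{equation}
\label{first}
\begin{aligned}
\rho_1v_t&=Q_x, & Q_t&=\kappa(v_x+w),\\
\rho_2w_t&=M_x-Q, & (M+\delta\theta)_t&=bw_x,\\
\rho_3\theta_t&=-q_x-\delta w_x,\qquad & \eta_t&=T\eta+\theta_x,\qquad \xi_t=\sF\xi+\sG Y^-.
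\end{aligned}
\end{equation}
The state $z=(v,Q,w,M,\theta,\eta,\xi)$ lies in $\K=(L^2)^5\times\M\times\C^N$, with
$$
\|z\|_\K^2=\rho_1\|v\|^2+\frac1\kappa\|Q\|^2+\rho_2\|w\|^2+\frac1b\|M+\delta\theta\|^2
+\rho_3\|\theta\|^2+\frac1\beta\|\eta\|_\M^2+|\xi|^2.
$$
Through \eqref{flux}, every $z$ determines a vector $Y=(X,Z)$, with $\|Y\|\leq C\|z\|_\K$.
We denote by $[X]$ the state $(v,Q,0,\dots,0)$. We write \eqref{first} as $z_t=\A z$, where
$$
\D(\A)=\big\{z\in\K:\ Y\in H^1,\ \eta\in\D(T),\ Y^+=\sU Y^-+\sH\xi\big\}.
$$
On $\D(\A)$ we consider the Hermitian form
$$\Pi[z,z']=-\langle\A z,z'\rangle_\K-\langle z,\A z'\rangle_\K.$$
An integration by parts and \eqref{power} give the energy identity
\begin{equation}
\label{diss}
\Pi[z]:=\Pi[z,z]=\frac1\beta\Gamma[\eta]+\B(\xi,Y^-)\geq0.
\end{equation}

\begin{theorem}
\label{GEN}
The operator $\A$ generates a contraction semigroup $S(t)$ on $\K$, which is reduced by $\NN$ and $\H$.
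If \eqref{DEC} holds, the part of $\A$ in $\H$ has no spectrum on $\i\R$, and the eigenvalues of $\A$ on $\i\R$
have finite multiplicity and no finite accumulation point.
\end{theorem}

\begin{proof}
Consider the equation $(p-\A)z=f$, where either $p=1$, or $p\in\i\R$ and \eqref{DEC} holds.
With $f_\eta$ the memory component of $f$, the equation for $\eta$ is equivalent to
\begin{equation}
\label{eta}
\eta(s)=\theta_x\int_0^s\e^{-pr}\,\d r+\zeta(s),\qquad \zeta=(p-T)^{-1}f_\eta.
\end{equation}
Then \eqref{flux} reads
\begin{equation}
\label{qq}
\beta q=-\tilde g(p)\theta_x-\int_0^\infty\mu\zeta\,\d s,\qquad \tilde g(p)=\int_0^\infty g(s)\e^{-ps}\,\d s.
\end{equation}
Here $\tilde g(p)\neq0$. This is clear for $p=0,1$, and for real $\lambda\neq0$ the number
$\i\lambda\tilde g(\i\lambda)=g(0)-\hat\mu(\lambda)$ has positive real part.
Thus \eqref{qq} and the first five equations can be solved for $Y_x$. They form a linear ODE in $\C^6$ with constant coefficients,
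whose source depends continuously on $f$ in $L^2$. After integrating it, the boundary conditions and the equation for $\xi$
become a square linear system for $(Y(0),\xi)\in\C^{6+N}$.
Hence $p-\A$ has finite-dimensional kernel and closed range, and it is onto if it is injective.

For $p=1$ injectivity follows from \eqref{diss}, and the Lumer-Phillips theorem applies \cite[\S1.4]{PAZ}.
The reducing property follows from (A1). For $p\in\i\R$, (A1) shows that the range of $p-\A$ is $\ker(p-\A)^\perp$.
So $p$ belongs to the resolvent set of the part of $\A$ in this space, which contains $\H$. The remaining claims follow.
\end{proof}

\begin{lemma}
\label{affine}
Assume \eqref{AC}. If $z\in\NN$, then $\eta=0$ and $Y$ is an affine function of $x$. In particular, $\dim\NN<\infty$.
\end{lemma}

\begin{proof}
Let $\A z=\i\lambda z$. Then $\eta(s)=\theta_x\int_0^s\e^{-\i\lambda r}\,\d r$, and $\Gamma[\eta]=0$ by \eqref{diss}.
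As $\nu$ is not carried by a countable set, $\theta_x=0$. Hence $\eta=0$, $q=0$, and $w_x$ is constant.
If $\lambda=0$, then $w_x=Q_x=0$, $v_x=-w$ and $M_x=Q$.
If $\lambda\neq0$, we find in turn that $M$ is constant, $Q=-\i\lambda\rho_2w$ is affine, and $v$ is constant.
\end{proof}

\begin{lemma}
\label{crit}
The following are equivalent.
\begin{itemize}
\item[(i)] $\dim\NN<\infty$ and $S(t)$ is exponentially stable on $\H$.
\item[(ii)] Condition \eqref{DEC} holds, and there is $C>0$ such that, for all large $|\lambda|$,
\begin{equation}
\label{HF}
\|z\|_\K\leq C\|(\i\lambda-\A)z\|_\K,\quad\forall z\in\D(\A).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{GEN} and (A2), (ii) implies (i). Also (i) implies \eqref{HF}, since $\A$ is bounded on $\NN$.

Suppose that (i) holds and \eqref{DEC} fails. Then translations are not exponentially stable on the scalar space $L^2_\mu$.
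Multiplication by $\e^{\i\lambda s}$ makes $T-\i\lambda$ unitarily equivalent to $T$. So (A2) provides unit vectors
$h_n\in L^2_\mu$ with $h_n(0)=0$ and $h_n'\to0$ in $L^2_\mu$. They tend to zero locally uniformly on $\{\mu>0\}$, hence weakly,
and so $\int\mu h_n\,\d s\to0$. Fix a nonzero $\phi\in C_c^\infty(0,\ell)$, and let $z_n$ have $\eta_n=h_n\phi$
as its only nonzero component. Then $z_n\in\D(\A)$ has constant norm and $\A z_n\to0$.
Its projection onto $\NN$ tends to zero, because $z_n\rightharpoonup0$. This contradicts (A2) on $\H$.
\end{proof}

\section{Some Auxiliary Estimates}
\label{Aux}

\noindent
In this section \eqref{DEC} holds, and $\lambda$ is real with $|\lambda|$ large. The constants $C$, and those implied by $O(\cdot)$,
do not depend on $\lambda$ or on the functions involved. We set
$$
\sigma=\sqrt{\rho_1/\kappa},\qquad D=1+\Delta(\lambda),\qquad \tau_\lambda=\frac{\beta}{g(0)-\hat\mu(\lambda)}.
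$$
By (K1), we have $D=o(\lambda)$, $D\leq\Lambda\leq C|\lambda|$ and $\tau_\lambda\to\beta/g(0)$.
The affine function $\tau\mapsto\chi_\tau$ is not identically zero, and $|\lambda||\tau_\lambda-\beta/g(0)|\asymp|m(\lambda)|$.
Considering separately $\chi_g\neq0$ and $\chi_g=0$, we get
\begin{equation}
\label{detune}
1+|\lambda\chi_{\tau_\lambda}|\asymp\Lambda.
\end{equation}

\subsection{Reduction to an ODE}
Define the matrices $A_1$ and $A_2(\tau)$ by
\begin{align*}
A_1X&=\big(Q/\kappa,\ \rho_1v\big),\\
A_2(\tau)Z&=\Big(\tfrac1b(M+\delta\theta),\ \rho_2w,\ -\tau q,\ -\rho_3\theta-\tfrac\delta b(M+\delta\theta)\Big).
\end{align*}
The eigenvalues of $A_1$ are $\pm\sigma$, while
$$
\det(k-A_2(\tau))=\Big(k^2-\frac{\rho_2}b\Big)(k^2-\tau\rho_3)-\frac{\tau\delta^2}{b}k^2.
$$
In particular,
\begin{equation}
\label{det}
\det(\pm\sigma-A_2(\tau))=\rho_3\chi_\tau.
\end{equation}
For $\tau>0$, the determinant is positive at $k^2=0$ and negative at $k^2=\rho_2/b$.
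So $A_2(\tau)$ has four distinct real nonzero eigenvalues. Its eigenvectors have $q\neq0$,
for $q=0$ would give successively $\theta=0$, $M=0$ and $w=0$. It follows that the matrix
$$
A_\lambda={\rm diag}\big(A_1,A_2(\Re\tau_\lambda)\big)
$$
satisfies $|\e^{\i tA_\lambda}|\leq C$ for all $t\in\R$. We introduce the differential operator
$$
L_\lambda Y=\Big(X_x-\i\lambda A_1X+(w,0),\ \ Z_x-\i\lambda A_2(\tau_\lambda)Z-(0,Q,0,0)\Big),
$$
and we call $L^0_\lambda$ the same operator with $\Re\tau_\lambda$ in place of $\tau_\lambda$.
Since $-\lambda\Im\tau_\lambda=|\tau_\lambda|^2\Delta/\beta$,
\begin{equation}
\label{LL}
\|L_\lambda Y-L_\lambda^0Y\|\leq C\Delta\|q\|.
\end{equation}
One component of $L_\lambda Y$ is $\theta_x+\i\lambda\tau_\lambda q$. If $z\in\D(\A)$, the other five
are obtained from the first five components of $(\i\lambda-\A)z$ through a constant invertible matrix.

\begin{lemma}
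\label{red}
Let $z\in\D(\A)$ and $F=\|(\i\lambda-\A)z\|_\K$. Then
\begin{align}
\label{r1}
\|L_\lambda Y\|&\leq C\sqrt D\,F,\\
\label{r2}
\Delta\|q\|^2&\leq CF(\|z\|_\K+F),\\
\label{r3}
\|z-[X]\|_\K&\leq C\big(\|Z\|+F+|\lambda|^{-1/2}\|X\|\big),\\
\label{r4}
\|X-\e^{\i\lambda xA_1}X(0)\|_\infty&\leq C(\|Z\|+F).
\end{align}
\end{lemma}

\begin{proof}
Let $f=(\i\lambda-\A)z$, take $\zeta$ as in \eqref{eta}, and put $q_*=-\frac1\beta\int\mu\zeta\,\d s$.
Then \eqref{eta}-\eqref{qq} read
\begin{equation}
\label{qstar}
\theta_x+\i\lambda\tau_\lambda q=\i\lambda\tau_\lambda q_*,\qquad \eta-\zeta=-\tau_\lambda e_\lambda(q-q_*).
\end{equation}
Since $(\bar e_\lambda\zeta)'=\bar e_\lambda f_\eta-\i\lambda\zeta$, formula \eqref{parts} gives
$$
\i\lambda\int_0^\infty\mu\zeta\,\d s=\int_0^\infty\mu\bar e_\lambda f_\eta\,\d s-\int\bar e_\lambda\zeta\,\d\nu.
$$
The last integral has norm at most $\sqrt{2\Delta\Gamma[\zeta]}$. By \eqref{zeta} we obtain
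$|\lambda|\|q_*\|\leq C\sqrt D\,F$, and \eqref{r1} follows.

Next, by \eqref{qstar}, \eqref{zeta} and \eqref{diss},
$$
2\Delta|\tau_\lambda|^2\|q-q_*\|^2=\Gamma[\eta-\zeta]\leq CF(\|z\|_\K+F).
$$
As $\Delta\|q_*\|^2\leq CF^2$, this proves \eqref{r2}.

From \eqref{qstar} we also get $\|\eta\|_\M\leq C(\|q\|+F)$. Moreover $\|Y_x\|\leq C|\lambda|(\|Y\|+F)$ by \eqref{r1}, so that
\begin{equation}
\label{agmon}
\|Y\|_\infty\leq C|\lambda|^{1/2}(\|Y\|+F).
\end{equation}
The equation for $\xi$ gives $|\lambda||\xi|\leq C(\|Y\|_\infty+F)$, and \eqref{r3} follows.
Finally, \eqref{r4} comes from variation of constants in the first two equations.
\end{proof}

\subsection{The thermoelastic waves}
We first record that waves with different speeds are almost orthogonal.

\begin{lemma}
\label{orth}
Let $a=(a_j)$ be a family of at most four functions in $H^1$, with $a_j'=\i\lambda k_ja_j+R_j$,
where the real numbers $k_j$ are separated by a fixed gap. Then
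$$
\|a\|_\infty^2\leq C\|a\|(\|a\|+\|R\|),\qquad \|a\|\leq C\Big\|\sum_j a_j\Big\|+\frac{C}{|\lambda|}\|R\|.
$$
\end{lemma}

\begin{proof}
We have $(a_j\bar a_l)'=\i\lambda(k_j-k_l)a_j\bar a_l+R_j\bar a_l+a_j\bar R_l$.
The choice $j=l$ gives the first estimate. For $j\neq l$, an integration over $\mathfrak I$ then yields
$|\langle a_j,a_l\rangle|\leq C|\lambda|^{-1}\|a\|(\|a\|+\|R\|)$.
The second estimate follows by expanding $\|\sum a_j\|^2$.
\end{proof}

Let $z$ and $F$ be as in Lemma~\ref{red}. Expand $Z$ in the eigenvectors of $A_2(\Re\tau_\lambda)$, normalized by $q=1$.
The coefficients $a_j$ add up to $q$. By \eqref{LL} and \eqref{r1}, they satisfy the hypothesis of Lemma~\ref{orth} with
$\|R\|\leq C(\|X\|+\Delta\|q\|+\sqrt D\,F)$. Therefore
\begin{align}
\label{z1}
\|Z\|&\leq C\|q\|+C|\lambda|^{-1}\big(\|X\|+\sqrt D\,F\big),\\
\label{z2}
\|Z\|_\infty^2&\leq C\|Z\|\big(\|Y\|+\Delta\|q\|+\sqrt D\,F\big).
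\end{align}

\subsection{The shear waves}
The stability number enters through the next lemma. The function $u_k$ in its proof
is a frequency-domain counterpart of the functional $K$ of \cite{DP}.

\begin{lemma}
\label{obs}
With $z$ and $F$ as in Lemma~\ref{red},
$$\|z\|_\K\leq C\big(\Lambda\|q\|+\sqrt D\,F\big).$$
\end{lemma}

\begin{proof}
By \eqref{r4},
$$
Q=Q_+\e^{\i\lambda\sigma x}+Q_-\e^{-\i\lambda\sigma x}+O(\|Z\|+F),
$$
with constants $Q_\pm$ such that $|Q_+|+|Q_-|\asymp|X(0)|$. For $k=\pm\sigma$, set
$$
u_k=\frac{\rho_2}{k}w+M+\Big(\delta+\frac{\rho_3b\chi}{\sigma^2\delta}\Big)\theta-\frac{b\chi}{k\delta}q.
$$
Using $\chi=k^2-\rho_2/b$ and \eqref{r1}, a direct computation gives
$$
u_k'-\i\lambda ku_k=Q+\frac{\rho_3b}{\sigma^2\delta}\,\i\lambda\chi_{\tau_\lambda}\,q+O(\sqrt D\,F)\quad\text{in }L^2.
$$
Multiply by $\phi(x)\e^{-\i\lambda kx}$, where $\phi\in C_c^\infty(0,\ell)$ has integral one, and integrate.
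The left-hand side contributes $O(\|Z\|)$. On account of \eqref{detune},
$$
|Q_\pm|\leq C|\lambda|^{-1}|Q_\mp|+C\big(\|Z\|+\Lambda\|q\|+\sqrt D\,F\big).
$$
Adding the two inequalities and using \eqref{r4} again, we find
\begin{equation}
\label{xx}
\|X\|\leq C\big(\|Z\|+\Lambda\|q\|+\sqrt D\,F\big).
\end{equation}
The claim follows from \eqref{xx}, \eqref{z1} and \eqref{r3}.
\end{proof}

\subsection{Boundary correctors}
The last lemma turns approximate solutions of the ODE into elements of $\D(\A)$.
As in \cite{dL}, we add a corrector at each end. Here the correctors are truncated waves of the beam,
which keeps the error small enough for sharp bounds.

\begin{lemma}
\label{lift}
For $Y\in H^1$ and $y\in\C^6$, let
$$\varrho=|Y^--y|+|Y^+-\sU y|+|y|/|\lambda|.$$
There is $z\in\D(\A)$, depending linearly on $(Y,y)$, whose associated vector $\tilde Y$ satisfies
$\|\tilde Y-Y\|\leq C\varrho$, and such that
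\begin{align*}
\|(\i\lambda-\A)z\|_\K&\leq C\big(\|L_\lambda Y\|+\sqrt D\,\varrho\big),\\
\Pi[z]&\leq C\big(\Delta\|q\|^2+\varrho^2+\B(0,y)\big).
\end{align*}
\end{lemma}

\begin{proof}
Put $\xi=\sG y/(\i\lambda)$. Let $d_0,d_\ell\in\C^6$ be the vectors to be added to $Y(0),Y(\ell)$ in order to change
$(Y^-,Y^+)$ into $(y,\sU y+\sH\xi)$. Then $|\xi|+|d_0|+|d_\ell|\leq C\varrho$.
With $\phi(x)=\max\{0,1-x/\ell\}$, define $\tilde Y=Y+V$, where
$$
V(x)=\phi(Dx)\,\e^{\i\lambda xA_\lambda}d_0+\phi(D(\ell-x))\,\e^{\i\lambda(x-\ell)A_\lambda}d_\ell.
$$
We have $\|V\|\leq C\varrho/\sqrt D$ and $\|L^0_\lambda V\|\leq C\sqrt D\,\varrho$. By \eqref{LL}, also $\|L_\lambda V\|\leq C\sqrt D\,\varrho$.

Let $z$ consist of the first five components of $\tilde Y$, of $\eta=-\tau_\lambda e_\lambda\tilde q$, and of $\xi$.
The flux \eqref{flux} of this $\eta$ is $\tilde q$, hence $z\in\D(\A)$.
The last two components of $(\i\lambda-\A)z$ are $-(\tilde\theta_x+\i\lambda\tau_\lambda\tilde q)$, which is constant in $s$,
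and $-\sF\xi$. This gives the first estimate. The second follows from \eqref{diss}, since
$\Gamma[\eta]=2\Delta|\tau_\lambda|^2\|\tilde q\|^2$ and $\B(\xi,y)\leq2\B(\xi,0)+2\B(0,y)$.
\end{proof}

\section{Proof of Theorem \ref{MAIN} (Sufficiency)}
\label{Suf}

\noindent
We assume \eqref{DEC}. The first bound holds for all passive boundary conditions.

\begin{lemma}
\label{upper}
If $|\lambda|$ is large and $\Delta(\lambda)>0$, then
$$\|z\|_\K\leq C\Phi(\lambda)\|(\i\lambda-\A)z\|_\K,\quad\forall z\in\D(\A).$$
\end{lemma}

\begin{proof}
Since $1\leq D\leq\Phi$, Lemma~\ref{obs} and \eqref{r2} give $\|z\|_\K^2\leq C\Phi F(\|z\|_\K+F)$.
Young's inequality concludes the proof.
\end{proof}

Let $W_\omega$ be the space of those $c\in\C^2$ for which $Y=(\e^{\i\omega xA_1}c,0)$ satisfies $Y^+=\sU Y^-$.
It depends only on $\omega$ modulo
$$\varpi=2\pi/(\sigma\ell),$$
and trapping means that $W_\omega\neq\{0\}$ for some $\omega\in\R$.
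If \eqref{HF} fails, there are $\lambda_n\in\R$ and $z_n\in\D(\A)$ with
\begin{equation}
\label{seq}
|\lambda_n|\to\infty,\qquad\|z_n\|_\K=1,\qquad(\i\lambda_n-\A)z_n\to0.
\end{equation}

\begin{lemma}
\label{compact}
Let \eqref{seq} hold, with $\inf_n\Delta(\lambda_n)>0$ and $\lambda_n\to\omega$ modulo $\varpi$.
Then there is a nonzero $c\in W_\omega$ such that, along a subsequence,
$$\big\|z_n-[\e^{\i\lambda_nxA_1}c]\big\|_\K\to0.$$
\end{lemma}

\begin{proof}
Write $D_n=1+\Delta(\lambda_n)$. By \eqref{r2}, $\sqrt{D_n}\|q_n\|\to0$. Since $D_n=o(\lambda_n)$, estimate \eqref{z1} gives
$\sqrt{D_n}\|Z_n\|\to0$. Then \eqref{z2} gives $\|Z_n\|_\infty\to0$.
By \eqref{r3}, $z_n-[X_n]\to0$, and in particular $\xi_n\to0$.
By \eqref{r4}, the sequence $X_n(0)$ is bounded. If $c$ is the limit of a subsequence, then
$X_n-\e^{\i\lambda_nxA_1}c\to0$ uniformly along it. This proves the convergence, and shows that $c\neq0$.
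Finally, $Y_n(0)\to(c,0)$ and $Y_n(\ell)\to(\e^{\i\omega\ell A_1}c,0)$.
Passing to the limit in $Y_n^+=\sU Y_n^-+\sH\xi_n$, we obtain $c\in W_\omega$.
\end{proof}

Under either (a) or (b), there is no sequence \eqref{seq} with $\inf_n\Delta(\lambda_n)>0$.
In case (a), we extract a subsequence converging modulo $\varpi$, and Lemma~\ref{compact} gives a contradiction.
In case (b), $\Lambda$ is bounded by (K2), so $\Phi(\lambda_n)$ is bounded, contradicting Lemma~\ref{upper}.
If \eqref{AC} holds, (K3) now yields \eqref{HF}, and exponential stability follows from Lemma~\ref{crit}.
\qed

\section{Proof of Theorem \ref{MAIN} (Necessity)}
\label{Nec}

\noindent
By Lemmas~\ref{affine} and~\ref{crit}, exponential stability implies \eqref{DEC} and \eqref{HF}.
We therefore assume \eqref{DEC} and that the boundary conditions are trapping, and we show that \eqref{HF} implies (b).
Fix $\omega_0$ with $W=W_{\omega_0}\neq\{0\}$, and set
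$$
\Omega=\omega_0+\varpi\N,\qquad \eps(\omega)=\frac{\sqrt{1+\Delta(\omega)}}{\Lambda(\omega)}\leq\Lambda(\omega)^{-1/2}.
$$

\begin{lemma}
\label{quasi}
Let $\omega\in\Omega$ be such that $\Lambda=\Lambda(\omega)$ is large enough, and let $\eps=\eps(\omega)$.
There is a linear map $c\mapsto z_c$ from $W$ into $\D(\A)$ such that
\begin{gather*}
\|(\i\omega-\A)z_c\|_\K\leq C\eps|c|,\qquad \Pi[z_c]\leq C\eps^2|c|^2,\\
\big\|z_c-[\e^{\i\omega xA_1}c]\big\|_\K\leq C\Lambda^{-1/2}|c|.
\end{gather*}
\end{lemma}

\begin{proof}
Note that $\omega$ is large when $\Lambda$ is. Let $X=\e^{\i\omega xA_1}c$, and write its second component as
$Q=\sum_\pm Q_\pm\e^{\pm\i\omega\sigma x}$. The thermoelastic wave forced by $X$ is
$$
Z=\sum_\pm\frac{Q_\pm}{\i\omega}\,\e^{\pm\i\omega\sigma x}\big(\pm\sigma-A_2(\tau_\omega)\big)^{-1}(0,1,0,0).
$$
By \eqref{det} and \eqref{detune}, it is well defined and $\|Z\|_\infty\leq C|c|/\Lambda$.
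For $Y=(X,Z)$, the only nonzero component of $L_\omega Y$ is $w$. Hence $\|L_\omega Y\|\leq C|c|/\Lambda$.

Apply Lemma~\ref{lift} to $Y$ and $y=(X,0)^-$. Since $c\in W$, we have $\sU y=(X,0)^+$, and so $\varrho\leq C|c|/\Lambda$.
Moreover $\B(0,y)=0$ by \eqref{power}, because $\Re Q\bar v$ is constant.
This proves the first two estimates. The third follows from \eqref{r3} and $\|\tilde Y-Y\|\leq C\varrho$.
\end{proof}

If (b) fails, $\Lambda$ is unbounded on $\R^+$ by (K2). Being Lipschitz, it is unbounded on $\Omega$.
Lemma~\ref{quasi} then contradicts \eqref{HF}.
\qed

\section{Proof of Theorem \ref{RATE}}
\label{Rates}

\noindent
The upper bound in \eqref{growth} follows from Theorem~\ref{GEN} and Lemma~\ref{upper}, since $\Phi$ is even and $\Phi\geq1$.
By (K3), we have $\Phi\asymp\eps^{-2}$ on $[1,\infty)$, whereas Lemma~\ref{quasi} only gives a lower bound of order $\eps^{-1}$.
We gain the missing factor by a small shift of the frequency, using that the dissipation of $z_c$ is of order $\eps^2$.
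The argument is a finite-rank reduction of Grushin type (cf.\ \cite{SZ}).

\begin{proposition}
\label{square}
Let $\omega_n\in\Omega$ satisfy $\Lambda(\omega_n)\to\infty$. Then there are real numbers $\lambda_n=\omega_n+o(1)$ such that
$$
\liminf_{n\to\infty}\ \eps(\omega_n)^2\,\|(\i\lambda_n-\A)^{-1}\|_{L(\H)}>0.
$$
\end{proposition}

\begin{proof}
We take $n$ large and mostly omit it. Norms and inner products are those of $\K$.
Let $P$ be the orthogonal projection onto the space $\mathcal V=\{z_c:c\in W\}$ given by Lemma~\ref{quasi}.
Since $\|z_c\|\asymp|c|$,
$$
\|(\i\omega-\A)z\|\leq C\eps\|z\|,\qquad\Pi[z]\leq C\eps^2\|z\|^2,\qquad\forall z\in\mathcal V.
$$

\smallskip\noindent
\emph{Step 1: choice of the frequency.}
On $\mathcal V$, write $P(\i\omega-\A)=K_1+\i K_2$ with $K_1,K_2$ selfadjoint.
Then $\|K_2\|\leq C\eps$. Since $2\langle K_1z,z\rangle=\Pi[z]$, we have $\|K_1\|\leq C\eps^2$.
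Let $z\in\mathcal V$ be a unit eigenvector of $K_2$, with eigenvalue $h$. Put $\lambda=\omega-h$ and $f=(\i\lambda-\A)z$. Then
$$
|\lambda-\omega|\leq C\eps,\qquad\|f\|\leq C\eps,\qquad\|Pf\|=\|K_1z\|\leq C\eps^2.
$$

\smallskip\noindent
\emph{Step 2: the operators $\i\lambda_n-\A+P_n$ have uniformly bounded inverses.}
Since $\A-P_n$ generates a contraction semigroup, by (A1) it suffices to bound them below.
Suppose that, along a subsequence, $(\i\lambda_n-\A+P_n)u_n\to0$ with $\|u_n\|=1$.
Multiplying by $u_n$ and taking real parts, we get $P_nu_n\to0$. So $u_n$ satisfies \eqref{seq}.
By Lemma~\ref{compact} and the last estimate of Lemma~\ref{quasi}, the distance of $u_n$ from $\mathcal V_n$
tends to zero along a further subsequence. This is incompatible with $P_nu_n\to0$.

\smallskip\noindent
\emph{Step 3: correction of $z$.}
Let $u=(\i\lambda-\A+P)^{-1}f$. Then
$$
\|u\|\leq C\eps,\qquad\Pi[u]\leq2\Re\langle f,u\rangle\leq C\eps^2,\qquad(\i\lambda-\A)(z-u)=Pu.
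$$
For every unit vector $z'\in\mathcal V$, the definition of $\Pi$ gives
$$
\langle Pu,z'\rangle=\langle f-(\i\lambda-\A)u,z'\rangle
=\langle Pf,z'\rangle-\Pi[u,z']+\langle u,(\i\lambda-\A)z'\rangle.
$$
All three terms are $O(\eps^2)$; for the second we use the Cauchy-Schwarz inequality for the nonnegative form $\Pi$.
Hence $\|Pu\|\leq C\eps^2$, while $\|z-u\|\geq1/2$. The resolvent at $\i\lambda$ thus has norm at least $(C\eps^2)^{-1}$ on $\K$.
Its norm on the finite-dimensional space $\NN$ tends to zero, so the same bound holds on $\H$.
\end{proof}

\subsection*{The lower bound in \eqref{growth}}
Suppose that the ratio of the left side of \eqref{growth} to the right side tends to zero along a sequence $r_n\geq1$.
Let $s_n$ be a maximum point of $\Phi$ on $[1,r_n]$. Then $\Phi(s_n)\to\infty$, and so $s_n\to\infty$.
Choose $\omega_n\in\Omega\cap[s_n-1-\varpi,s_n-1]$. The functions $\Lambda$ and $\Delta$ are Lipschitz and bounded away from zero on $[1,\infty)$.
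Hence $\Phi(\omega_n)\asymp\Phi(s_n)$ and $\Lambda(\omega_n)\to\infty$.
The numbers $\lambda_n$ of Proposition~\ref{square} eventually lie in $[0,r_n]$, and we reach a contradiction.

\subsection*{The decay rates}
If $\chi_g\neq0$ and $\mu(0)<\infty$, then $\Phi(\lambda)\asymp\lambda^2$ for $\lambda\geq1$, by (K2)-(K3).
If $-\mu'(s)\asymp s^{-1-\alpha}$ near zero, then for large $\lambda$
$$
C^{-1}\lambda^\alpha\leq\int_{1/\lambda}^{2/\lambda}(1-\cos\lambda s)\,\d\nu\leq\Delta(\lambda)\leq|m(\lambda)|
\leq\int\min\{2,\lambda s\}\,\d\nu\leq C\lambda^\alpha.
$$
In the three cases of the theorem we thus have $\Phi(\lambda)\asymp\lambda^\gamma$, with $\gamma=2$, $2-\alpha$ and $\alpha$, respectively.
The upper bound $Ct^{-1/\gamma}$ follows from (A3).

For the lower bound we argue as in \cite{BD}. Given $t\geq1$, by \eqref{growth} there are $|\lambda|\leq Ct^{1/\gamma}$ and a unit vector
$z\in\D(\A)\cap\H$ with $\|(\i\lambda-\A)z\|_\K\leq1/(2t)$. Then $\|S(t)z-\e^{\i\lambda t}z\|_\K\leq1/2$, and so
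$$
\frac12\leq\|S(t)z\|_\K\leq\|S(t)\A^{-1}\|_{L(\H)}\|\A z\|_\K\leq Ct^{1/\gamma}\|S(t)\A^{-1}\|_{L(\H)}.
$$
Theorem~\ref{RATE} is proved.
\qed

\section{Arbitrary Convex Kernels}
\label{Flat}

\noindent
If \eqref{AC} fails, for instance when $\mu$ is a step function, $\Delta$ may tend to zero along a sequence of high frequencies.
One must then exclude that these are almost eigenfrequencies of the beam without interior losses.
Let $d(\lambda)$ be the determinant of the $6\times6$ matrix
$$
Y(0)\mapsto Y^+-\sU Y^-,\qquad\text{where } L_\lambda^0Y=0.
$$
For port-Hamiltonian systems without memory, a criterion based on the fundamental matrix is given in \cite{TW}.

\begin{theorem}
\label{FLAT}
Let $g$ be any bounded convex kernel of unit mass, and let the boundary conditions be passive.
The following are equivalent.
\begin{itemize}
\item[(i)] $\dim\NN<\infty$ and $S(t)$ is exponentially stable on $\H$.
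\item[(ii)] Condition \eqref{DEC} holds, at least one of {\rm (a)} and {\rm (b)} holds, and
\begin{equation}
\label{nonres}
\liminf_{|\lambda|\to\infty}\big[\Delta(\lambda)+|d(\lambda)|\big]>0.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{crit}, we may assume \eqref{DEC} and replace (i) with \eqref{HF}.
Since $|\e^{\i tA_\lambda}|\leq C$, Gronwall's lemma shows that the fundamental matrix of $L^0_\lambda$ and its inverse
are bounded on $\mathfrak I$, uniformly for large $|\lambda|$. So the matrix defining $d(\lambda)$ is bounded,
and $d(\lambda_n)\to0$ if and only if its least singular value tends to zero.

Assume (ii), and let \eqref{seq} hold. By Section~\ref{Suf}, necessarily $\Delta(\lambda_n)\to0$.
Then $L_{\lambda_n}^0Y_n\to0$ by \eqref{LL} and \eqref{r1}. Thus $Y_n$ differs by $o(1)$, uniformly on $\mathfrak I$, from the
solution of $L^0_{\lambda_n}Y=0$ with the same value at $x=0$. By \eqref{r3}, $\|Y_n\|\asymp1$, whence $|Y_n(0)|\asymp1$.
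The equation for $\xi_n$ gives $\xi_n\to0$, so that $Y_n^+-\sU Y_n^-\to0$. Therefore $d(\lambda_n)\to0$, against \eqref{nonres}.

Conversely, assume \eqref{HF}. Section~\ref{Nec} derives (a) or (b) from it without using \eqref{AC}.
If \eqref{nonres} fails, there are $|\lambda_n|\to\infty$ with $\Delta(\lambda_n)\to0$, and solutions of $L^0_{\lambda_n}Y_n=0$
with $|Y_n(0)|=1$ and $Y_n^+-\sU Y_n^-\to0$. By \eqref{LL}, $L_{\lambda_n}Y_n\to0$. Lemma~\ref{lift} with $y=Y_n^-$ then
produces states $z_n$, bounded away from zero, with $(\i\lambda_n-\A)z_n\to0$. This contradicts \eqref{HF}.
\end{proof}

\section{More on the Cattaneo and Fourier Models}
\label{CF}

\noindent
We finally replace \eqref{GPlaw} with
$$\tau q_t+\beta q+\theta_x=0,\qquad\tau\geq0.$$
Under \eqref{DND}, exponential stability is equivalent to $\chi_\tau=0$; see \cite{SR,SJR} for the Cattaneo law $\tau>0$,
and \cite{RR} for the Fourier law $\tau=0$. If $\tau>0$, the state variable $\eta$ is replaced by $q$,
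which contributes $\tau\|q\|^2$ to the squared norm. If $\tau=0$, it is dropped, and $q=-\theta_x/\beta$ on $\D(\A)$.

\begin{theorem}
\label{CATFOU}
If $\tau>0$, take any passive boundary conditions. If $\tau=0$, take $\theta(0)=\theta(\ell)=0$ together with any
passive conditions on the traces of $v,Q,w,M$. Then $\dim\NN<\infty$.
The semigroup is exponentially stable on $\H$ if the conditions are nontrapping or $\chi_\tau=0$. In all other cases,
$$\|S(t)\A^{-1}\|_{L(\H)}\asymp t^{-1/2}\quad\text{as }t\to\infty.$$
\end{theorem}

\begin{proof}
Now $\Pi[z]=2\beta\|q\|^2+\B(\xi,Y^-)$, and the resolvent equation is directly an ODE for $Y$.
Hence the results of Section~\ref{Semi} hold, with no condition on a kernel. We redefine
$$
\tau_\lambda=\tau+\frac{\beta}{\i\lambda},\qquad\Delta=1,\qquad D=2,\qquad\Lambda=2+|\chi_\tau\lambda|,\qquad\Phi=\Lambda^2.
$$
Then \eqref{detune}, \eqref{LL}, \eqref{r1} and \eqref{r2} are immediate, while \eqref{r3}, \eqref{r4}, \eqref{agmon} and \eqref{xx}
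follow as before. If $\tau>0$, the rest of Sections~\ref{Aux}-\ref{Rates} applies unchanged, with $z=(\tilde Y,\xi)$ in Lemma~\ref{lift}.

If $\tau=0$, we cannot use \eqref{z1}, \eqref{z2} and Lemma~\ref{lift}. These enter Sections~\ref{Suf}-\ref{Rates} only through
Lemmas~\ref{obs}, \ref{compact} and~\ref{quasi}, which we now verify.

\smallskip\noindent
\emph{Lemmas~\ref{obs} and~\ref{compact}.}
Let $E=\|Y\|+F$. By \eqref{r2}, $E\leq C(\|z\|_\K+F)$. The functions
$$
a_0=\rho_3\theta,\qquad a_\pm=\frac{\delta}{2b}\big(M+\delta\theta\pm\sqrt{b\rho_2}\,w\big)
$$
satisfy the hypothesis of Lemma~\ref{orth} with $k_0=0$, $k_\pm=\pm\sqrt{\rho_2/b}$ and $\|R\|\leq CE$.
Their sum $h$ therefore obeys $\|h\|_\infty\leq CE$ and $\|h_x\|\leq C|\lambda|E$.
By \eqref{r1}, $\i\lambda h=-q_x+O(F)$ in $L^2$. Multiplying by $\bar h$, integrating by parts and using \eqref{agmon}, we obtain
$\|h\|^2\leq C(\|q\|E+|\lambda|^{-1/2}E^2)$. Then Lemma~\ref{orth} gives
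$$
\|Z\|^2\leq C\big(\|q\|E+|\lambda|^{-1/2}E^2\big),\qquad\|(w,M,\theta)\|_\infty^2\leq C\|Z\|E.
$$
The first estimate, \eqref{xx} and Young's inequality yield Lemma~\ref{obs}.
In Lemma~\ref{compact} we get $\|Z_n\|\to0$ and $\|(w_n,M_n,\theta_n)\|_\infty\to0$.
This is enough, since the traces of $q$ do not enter the boundary conditions.

\smallskip\noindent
\emph{Lemma~\ref{quasi}.}
Here $\chi_0\neq0$ and $\eps\asymp1/\omega$. The construction below is linear in $c$, and we give the bounds for $|c|=1$.
Take $Y=(X,Z)$ and $y$ as in the proof of that lemma, and $\xi=\sG y/(\i\omega)$.
Then $Z=O(\omega^{-1})$. Also $\theta=O(\omega^{-2})$, since each of the two plane waves in $Z$ satisfies $\theta_x=-\beta q$.
The waves
$$
Z_\pm=\e^{\i\omega k_\pm x}\Big(1,\ bk_\pm,\ \frac{\delta\beta}{\i\omega k_\pm},\ -\delta\Big)
$$
satisfy $\theta_x=-\beta q$ and $L_\omega(0,Z_\pm)=O(1)$. Together with the free shear waves of frequency $\omega$,
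they realize arbitrary values of $(v,Q,w,M)$ at a given end.

We add to $Y$ two combinations of these waves, with coefficients $O(\omega^{-1})$, multiplied by $1-x/\ell$ and by $x/\ell$.
We choose them so that the mechanical components of $(Y^-,Y^+)$ become those of $(y,\sU y+\sH\xi)$.
Next, we add to $\theta$ an affine function of size $O(\omega^{-2})$, so that $\theta(0)=\theta(\ell)=0$.
Finally, we reset $q=-\theta_x/\beta$, which changes $q$ by $O(\omega^{-2})$ and $q_x$ by $O(\omega^{-1})$.

The resulting vector $\tilde Y$ defines with $\xi$ a state $z_c\in\D(\A)$. Both $\tilde Y-(X,0)$ and $L_\omega\tilde Y$ are $O(\omega^{-1})$,
and $\Pi[z_c]\leq C(\|\tilde q\|^2+|\xi|^2)\leq C\omega^{-2}$. The three estimates of Lemma~\ref{quasi} follow.
\end{proof}

\end{document}
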